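# How far is the Kinetic Growth Walk from a canonical Self Avoiding Walk?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, on the square and triangular lattices, the Kinetic Growth Walk is exponentially singular with respect to the Interacting Self Avoiding Walk, uniformly in the temperature. A single test, with error at most $Ce^{-cN}$, distinguishes an $N$-step grown walk from an equilibrium walk with any potential between monomers. On $\mathbb Z^d$, $d\ge3$, the error is at most $C\exp(-cN^{1-1/d})$.

## Introduction

A chain assembled one monomer at a time has a history, whereas a chain in equilibrium has none. One may ask whether this history can still be read from the shape of a very long chain. The simplest model in which to ask is the Kinetic Growth Walk (KGW) [1,2]. It steps to a uniformly chosen vacant neighbour and is discarded if it becomes trapped.

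On the honeycomb lattice the history is lost: the KGW is an Interacting Self Avoiding Walk (ISAW) at inverse temperature $\ln2$ [3]. Following an indication in [4], Ponmurugan, Narasimhan and Murthy [5] gave Monte Carlo evidence against such an equivalence on the square and triangular lattices. They traced the failure to the unequal weights of single and multiple contacts, and exhibited a walk whose reverse has a different probability. This leaves open an equivalence for *long* walks. Indeed, it was later suggested that a long KGW may be regarded as an ISAW at an effective temperature [6]. Recent work on the KGW has concentrated on trapping, through simulations and exact solutions on strips [7]. The related belief that the variance of the Rosenbluth weights grows exponentially is discussed in [8].

In this paper we rule out asymptotic equivalence, at every temperature and for a much wider class of energies than the contact energy. We also prove the exponential growth of the variance.

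The main step is a pattern theorem for the KGW conditioned on survival. Pattern theorems, and the interchange of two patterns, go back to Kesten [9]; see also [10]. Our insertion count follows Madras [11], whose approach was applied to interacting planar walks and polygons by James and Soteros [12]. Those results concern equilibrium weights. The KGW weight depends on the order in which sites are visited, so every modification must preserve this order, even in densely filled regions. We achieve this by a planar rerouting related to the cut condition of Robertson and Seymour [13], and then show that walks which resist rerouting have very little entropy.

### Definitions

The lattice is $\mathbb Z^d$, $d\ge2$, or the triangular lattice, and $z$ is its coordination number. We write $|y|$ for graph distance from the origin, $B(x,\rho)$ for a graph ball, and $\|y\|$ for the maximum norm. On the triangular lattice we set $d=2$ and $\|y\|=|y|$.

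A *walk* $\omega=(\omega_0,\dots,\omega_N)$ is self avoiding and starts at the origin. Its *bonds* are its steps, taken without direction, and $S(\omega)$ is its set of sites. Let $a_j$ be the number of neighbours of $\omega_j$ that are not among $\omega_0,\dots,\omega_{j-1}$. For $j\ge1$ we have $a_j=z-1-b_j$, where $b_j$ is the number of contacts made on reaching $\omega_j$. The total number of contacts is $n(\omega)=\sum_{j=1}^Nb_j$. Put

$$p(\omega)=\prod_{j=0}^{N-1}\frac1{a_j},\qquad q_N=\sum_\omega p(\omega),\qquad K_N(\omega)=\frac{p(\omega)}{q_N}.\tag{1}$$

Here $q_N$ is the survival probability, which is non-increasing in $N$, and $K_N$ is the law of the KGW. Let $\omega^*$ be $\omega$ reversed and translated to start at the origin, and let $K_N^*(\omega)=K_N(\omega^*)$.

A *static ensemble of range $r$* is a probability law

$$G(\omega)\propto F(S(\omega))\prod_{y\in S(\omega)}w(\omega-y).\tag{2}$$

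The function $F\ge0$ is arbitrary. The function $w\ge0$ depends only on the sites and bonds in $\{\|y\|\le r\}$ and is invariant under the lattice symmetries that fix the origin. Both may depend on $N$.

Since $S(\omega)$ determines $n(\omega)$, Eq. (2) includes the ISAW, $G\propto e^{\beta n}$, for every real $\beta$. It also includes mixtures of temperatures, the weights $e^{n\beta(n)}$ of [5], many-body and long-range potentials, and bending energies. Below, $c$ and $C$ are positive constants that may change from line to line and never depend on $N$, $F$ or $w$.

**Theorem.** *Fix $r$. Let $\alpha=1$ on the square and triangular lattices, and $\alpha=1-1/d$ on $\mathbb Z^d$, $d\ge3$. There are sets $A_N$ of $N$-step walks such that, for every static ensemble $G$ of range $r$,*

$$K_N(A_N)\ge1-Ce^{-cN^\alpha},\qquad G(A_N)\le Ce^{-cN^\alpha},\qquad K_N^*(A_N)\le Ce^{-cN^\alpha}.$$

**Corollary.** *Let $U_N$ be the uniform law on $N$-step walks. On all these lattices,*

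$$\sum_\omega U_N(\omega)^2/K_N(\omega)\ge ce^{cN}.$$

*On the two planar lattices, $U_N$ may be replaced by any static ensemble of range $r$.*

The sum is one plus the relative variance of the Rosenbluth weight $1/p$ among the surviving walks.

### KGW on a honeycomb lattice

When $z=3$, each $a_j$ with $1\le j<N$ is $2$ or $1$. Hence $p(\omega)=\frac13\,2^{1-N}2^{\,n-b_N}$, with $0\le b_N\le2$. The ratio of $K_N$ to the ISAW law at $\beta=\ln2$ therefore lies between $1/4$ and $4$. This is the equivalence of [3], and the Theorem is false on this lattice. What is missing is a double contact that the walk can survive.

### KGW on a hypercubic lattice

We first work on $\mathbb Z^d$, $d\ge2$. The geometric facts used in this section and the next are labelled (F1)–(F6), and will be checked afterwards for the triangular lattice.

Put $M=2r+3$ and $Q=\{\|y\|\le M\}$. In the plane of the first two coordinates, consider the routes

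$$\pi_+:\ (-1,0),(-1,1),(-1,2),(0,2),(1,2),(1,1),(0,1),(0,0),(1,0),$$
$$\pi_-:\ (-1,0),(0,0),(0,1),(-1,1),(-1,2),(0,2),(1,2),(1,1),(1,0).$$

They cover the same nine sites, which we call the *block*. Prolong both along the first axis so that they run from $-Me_1$ to $Me_1$. The reflection $y_1\mapsto-y_1$ turns each into the reverse of the other. Grown from left to right, $\pi_+$ makes one double and two single contacts, while $\pi_-$ makes four single contacts. Grown from right to left, they exchange roles.

A walk has a *switch* at $x$ if its sites and bonds in $x+Q$ are exactly those of $x+\pi_+$ or $x+\pi_-$. The switch is *positive* if the growing walk makes the double contact. A *flip* replaces one route by the other.

Put $R=d(M+3)$ and fix an odd $m>2R$. The points of $\Lambda=m\mathbb Z^d$ are called *centres*, and the cubes of $m^d$ sites centred at them are called *cells*. Let $X$ be the number of switches at centres, and $X_+$ the number of positive ones. Define

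$$\theta=\frac{(z-2)^2}{(z-1)(z-3)}>1,\qquad\eta=\frac{\theta-1}{4(\theta+1)},\qquad A(k)=\{X\ge k,\ X_+\ge(\tfrac12+\eta)X\}.$$

**Lemma 1.** *Each of $K_N(\{X\ge k\}\setminus A(k))$, $G(A(k))$ and $K_N^*(A(k))$ is at most $e^{-2\eta^2k}$. The same holds for any translate of $\Lambda$.*

*Proof.* The sets $x+Q$, $x\in\Lambda$, are disjoint. Flips therefore partition the walks into classes, each having $2^X$ members with a common value of $X$.

The block is traversed in one interval of time, so a flip changes no factor of $p$ outside it. Inside it, making the switch positive replaces two single contacts by a double contact and a site with no contact. This multiplies $p(\omega)$ by $\theta$ and $p(\omega^*)$ by $1/\theta$.

A flip preserves $S(\omega)$. It can affect $w(\omega-y)$ only if $\|y-x\|\le r+2$. These factors depend only on the configuration in $x+Q$, where the flip acts as a reflection, so they are merely permuted. Thus $G$ is invariant under flips.

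Given the class, the switches are therefore independent. They are positive with probability $\frac12+2\eta$ under $K_N$, $\frac12$ under $G$, and $\frac12-2\eta$ under $K_N^*$. Hoeffding's inequality gives the three bounds. ∎

The Theorem, with $A_N=A(cN^\alpha)$, is now reduced to the pattern estimate

$$K_N(X<cN^\alpha)\le Ce^{-cN^\alpha}.\tag{3}$$

A *rerouting* in a set $B$ replaces each maximal subwalk contained in $B$ by a path in $B$ with the same first and last sites, in such a way that the result is self avoiding. It may change the length. It preserves the order of the sites outside $B$, and reroutings in disjoint sets can be performed independently.

Let $\Sigma_t=\{|y|=t\}$. An *inward* neighbour of a site of $\Sigma_t$ is a neighbour in $\Sigma_{t-1}$. We need three facts.

**(F1)** For $t\ge2$, any two distinct sites of $\Sigma_t$ can be assigned distinct inward neighbours. Indeed, only the sites on the axes have a single inward neighbour, and no two of them share it.

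**(F2)** For $s>R$, a nonempty set $U\subset\Sigma_{s+1}$ has more than $|U|/2$ inward neighbours. To see this, let each $y\in U$ send mass $|y_i|/(s+1)$ to its inward neighbour in coordinate $i$. Each $y$ sends total mass one, and no site receives more than $(s+2d)/(s+1)<2$.

**(F3)** The layer $\{\|y\|=M+1\}$ is a 2-connected graph. It is a cycle for $d=2$, and a union of rectangular grids glued along their sides for $d\ge3$.

**Lemma 2.** *Suppose that the graph distance from $x$ to $\omega$ is $s>R$, and that both ends of $\omega$ lie outside $B(x,s+1)$. Then some rerouting in $B(x,s+1)$ creates a switch at $x$.*

*Proof.* Take coordinates centred at $x$. We first join any two distinct sites $v,v'\in\Sigma_s$ by a *detour*, that is, a path through the vacant ball $B(0,s-1)$ that forms a switch at $0$. By (F1) there are disjoint inward paths from $v$ and $v'$. Stop each when it first meets the layer of (F3). By Menger's theorem, they can be continued disjointly within that layer to the two sites $\pm(M+1)e_1$. Join these sites through $\pi_+$.

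Let $T\neq\emptyset$ be the set of occupied sites of $\Sigma_s$. If a bond joins two sites of $T$, replace it by a detour. If some $u\in\Sigma_{s+1}$ is bonded to two sites of $T$, replace those two bonds by a detour.

In the remaining case, the bonds at $T$ lead to $2|T|$ distinct sites of $\Sigma_{s+1}$. By (F2), one of these sites $u$ has a vacant inward neighbour $v'$. Let $v\in T$ be bonded to $u$. Replace $uv$ by $uv'$ followed by a detour from $v'$ to $v$. ∎

We also need to compare different lengths.

**(F4)** $q_{N+1}\ge cq_N$ for $N\ge1$.

Order the sites lexicographically, comparing the second coordinate first, and let $v$ be the largest site of a walk. If $v$ is an end, attach $v+e_2$ to it. Otherwise some bond $vu$ is perpendicular to $e_2$, and we replace it by $v,\,v+e_2,\,u+e_2,\,u$. The new sites are the largest ones of the new walk, so the operation is at most two-to-one. It changes boundedly many factors of $p$, each by a bounded ratio. Thus $cq_N\le q_{N+1}+q_{N+2}\le2q_{N+1}$.

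Given a radius $\rho>R$, call a centre $x$ *open* if some rerouting in $B(x,\rho)$ has a switch at $x$.

**Lemma 3.** *There is $\varepsilon>0$, depending only on the lattice, $r$, $m$ and $\rho$, such that for all $N$ and $\nu>0$,*

$$K_N(\text{at least $\nu$ centres are open, and }X\le\varepsilon\nu)\le e^{1-\varepsilon\nu}.$$

*Proof.* Call this event $\mathcal B$. Put $k=\lfloor\varepsilon\nu\rfloor$; we may assume $k\ge1$. The constants below do not depend on $\varepsilon$.

For each $\omega\in\mathcal B$, select $\nu'=\lceil\nu/C_1\rceil$ open centres whose balls $B(x,\rho)$ are disjoint. Fix a switch-creating rerouting at each. Performing these reroutings at a $k$-element subset $I$ gives a walk $\omega'$, of length $N'$, with

$$|N'-N|\le Ck,\qquad X(\omega')\le Ck,\qquad p(\omega')\ge C^{-k}p(\omega).$$

The last bound holds because the order of visits outside the balls is preserved. Hence the factor of $p$ is unchanged at every site that neither lies in a ball nor neighbours one.

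Given $\omega'$, there are at most $2^{X(\omega')}$ choices for $I$, and at most $C^k$ choices for the original bonds in the balls. These determine $\omega$. Summing over the pairs $(\omega,I)$ and using (F4),

$$\binom{\nu'}k\sum_{\omega\in\mathcal B}p(\omega)\le C^k\sum_{|N'-N|\le Ck}q_{N'}\le C_2^kq_N.$$

For $\varepsilon\le1/C_1$, the binomial coefficient is at least $(C_1\varepsilon)^{-k}$. If also $C_1C_2\varepsilon\le e^{-1}$, then $K_N(\mathcal B)\le e^{-k}$. ∎

*Proof of the Theorem for $d\ge3$.* A walk visits at least $N/m^d$ cells. By the Loomis–Whitney inequality [14], there is a coordinate direction in which at least $(N/m^d)^{1-1/d}$ lines of cells contain a visited cell. On each such line, take the empty cell that follows the last visited one. Its centre is at a distance $s$ from the walk with $R<s\le2dm$.

Put $\rho=2dm+1$. By Lemma 2 all these centres are open, except for a bounded number near the ends of the walk. Lemma 3 now gives Eq. (3) with $\alpha=1-1/d$. ∎

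*Proof of the Corollary for $d\ge3$.* We use Kesten's pattern theorem [9] in the following form. Let a self avoiding path lie in a cube and join two of its corners. Then there is $a>0$ such that all but an exponentially small fraction of $N$-step walks contain at least $aN$ translates of the path, with the corresponding translates of the cube otherwise vacant.

By (F3), $\pi_+$ extends to such a path in the cube $\{\|y\|\le M+1\}$. Put $k=aN/m^d$. For large $N$, one of the $m^d$ translates of $\Lambda$ then satisfies $U_N(X\ge k)\ge\frac12m^{-d}$. For this translate let $\mathcal D=\{X\ge k\}\setminus A(k)$. Lemma 1 gives $U_N(\mathcal D)\ge c$ and $K_N(\mathcal D)\le e^{-2\eta^2k}$. By the Cauchy–Schwarz inequality,

$$\sum_\omega U_N(\omega)^2/K_N(\omega)\ge U_N(\mathcal D)^2/K_N(\mathcal D)\ge ce^{cN}.\quad∎\tag{4}$$

### KGW on a square lattice

The preceding argument finds open centres only on the outside of the walk. To reach $\alpha=1$ we must also find them in dense regions. We begin by showing that the KGW cannot concentrate on a small set of walks.

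**Lemma 4.** *Every walk satisfies $K_N(\omega)\le(z-1)\,(2\sqrt{z-1}/z)^N$.*

*Proof.* For $1\le j<N$ we have $0\le b_j\le z-2$. Concavity of the logarithm gives

$$\ln a_j\ge\Bigl(1-\frac{b_j}{z-2}\Bigr)\ln(z-1).$$

Since $n(\omega)\le z(N+1)/2-N$, summing over $j$ gives $p(\omega)\le z^{-1}(z-1)^{2-N/2}$.

The $(z/2)^N$ directed walks, with steps $(1,0)$ and $(0,1)$, are self avoiding. Hence $q_N\ge(z/2)^Nz^{-1}(z-1)^{1-N}$. Dividing the two bounds proves the lemma. ∎

Let $E=\{(\pm1,\pm1)\}$ be the set of vertices of the unit ball of $\|\cdot\|$. For a centre $x$, write $D_t=\{y\in\mathbb R^2:\|y-x\|\le t\}$. A *chain* is a sequence of sites in which consecutive sites lie on a common face. We draw it with straight segments. It meets a subwalk only if the two share a site.

**(F5)** For integer $t\ge1$, the boundary of $D_t$ is a lattice cycle. Any two sites $y,y'\in D_t$ are joined in $D_t$ by a chain of $\|y-y'\|$ moves. For every vector $v$ there is $e\in E$ such that $\|v-\ell e\|=\|v\|-\ell$ for $0\le\ell\le\|v\|/2$.

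For the second assertion, use king moves that are monotone in each coordinate. For the third, write $v=\lambda e+\lambda'e'$, with $e,e'$ consecutive in $E$ and $\lambda\ge\lambda'\ge0$. The norm is linear on the cone that they span.

**(F6)** Fix $e\in E$, and draw the lines parallel to $e$ through all sites. The lattice edges between two consecutive lines form an infinite zigzag path. Each site lies on two such zigzags.

A site $y$ is *$e$-crossed* if it has two bonds, leaving on opposite sides of the line $y+\mathbb Re$. A cell is *$e$-combed* if all its sites are $e$-crossed, and *combed* if this holds for some $e\in E$. In particular, a combed cell is fully occupied.

For an integer $J\ge1$, put

$$L=3mJ,\qquad\rho=2L+1,\qquad\Delta=R+2m,\qquad H=m^2(2\Delta+1).$$

It is essential that $H$ does not depend on $J$.

**Lemma 5.** *Let $x$ be the centre of a visited cell, and suppose that both ends of $\omega$ lie outside $B(x,\rho)$. Then either $x$ is open, or there is $e\in E$ such that all but at most $H$ of the cells centred at $x+jme$, $0\le j<J$, are $e$-combed.*

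*Proof.* The walk meets $D_{L+1/2}$ in disjoint arcs, called *strands*. Their ends are midpoints of bonds and lie on the boundary of this disc. Fix a point $o$ in the interior of a face adjacent to $x$.

For a strand $\gamma$, let $V(\gamma)$ be the open part of the disc that $\gamma$ separates from $o$. Any two of these sets are nested or have disjoint closures. The *depth* $k(\gamma)$ is the number of strands $\gamma'$, including $\gamma$, with $V(\gamma)\subset V(\gamma')$.

*Case 1: all depths are at most $L-R$.* Put

$$W(\gamma)=V(\gamma)\setminus D_{R+k(\gamma)}.$$

The boundary of $W(\gamma)$ inside the disc consists of lattice edges together with the two terminal half-bonds of $\gamma$. Every site has even degree in this boundary. It therefore contains a path $\tilde\gamma$ joining the two ends of $\gamma$.

The paths $\tilde\gamma$ are disjoint. This is clear when the sets $V$ have disjoint closures. If $V(\gamma')\subsetneq V(\gamma)$, then $k(\gamma')>k(\gamma)$. The sites of $\tilde\gamma'$ lie in $V(\gamma)$ and outside the interior of $D_{R+k(\gamma')}$. They thus belong to the open set $W(\gamma)$, whereas $\tilde\gamma$ lies on its boundary.

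Replacing every $\gamma$ by $\tilde\gamma$ is a rerouting in $D_L$. The new walk still visits $D_L$ but avoids $D_R$, so its distance $s$ from $x$ satisfies $R<s\le2L$. By Lemma 2, $x$ is open.

*Case 2: some strand has depth greater than $L-R$.* Choose a site $u$ on it. There are then at least $L-R+1$ strands, each of which contains $x$ or $u$ or separates them. Every chain from $x$ to $u$ in $D_L$ meets all of these strands.

Put $t=\|u-x\|$ and $\ell=mJ$. A shortest chain has $t+1$ sites, so $2\ell\le L-R\le t\le L$. By (F5), choose $e\in E$ with $\|u-x-\ell e\|=t-\ell$.

Let $y$ be any site of the cell at $x$. Form a chain in $D_L$ with three legs:

- a shortest chain from $x$ to $y$;
- the straight chain $y,\,y+e,\dots,y+\ell e$;
- a shortest chain from $y+\ell e$ to $u$.

The first and third legs together have at most $(m+1)+(L-\ell+m+1)$ sites. Hence at least $\ell-1-\Delta$ of our strands avoid these legs and use some of the $\ell-1$ inner sites of the middle leg. At most $\Delta$ of them can use two or more such sites. Each of the others meets the chain at a single point and separates its ends, so that point is $e$-crossed.

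It follows that all but at most $2\Delta+1$ of the sites $y+ie$, $0\le i<\ell$, are $e$-crossed. As $y$ ranges over its $m^2$ values, these sites cover the $J$ cells in the statement. At most $H$ of those cells can therefore fail to be $e$-combed. ∎

**Lemma 6.** *For suitable $m$ and $J$, at most $Ce^{N/10}$ walks have fewer than $N/(200m^2)$ open centres.*

*Proof.* Let $B_1$ be the number of combed cells of such a walk, and $B_2$ the number of its other visited cells. Clearly $B_1\le(N+1)/m^2$. We first bound $B_2$.

Call a cell *$e$-bad* if it is not $e$-combed, but at most $H$ of the $J$ cells starting from it in direction $e$ fail to be $e$-combed. Call these $J$ cells its *window*. The window of an $e$-bad cell contains at least $J-H$ combed cells.

Conversely, a given cell lies in the windows of at most $H$ $e$-bad cells. Indeed, all of these lie in the window of the farthest one, and none of them is $e$-combed. Double counting shows that there are at most $HB_1/(J-H)$ $e$-bad cells.

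We have $|E|\le6$. Given $m$, choose $J>H$ so that $6H/(J-H)\le1/200$. By Lemma 5, a visited cell that is not combed has an open centre, is $e$-bad for some $e$, or lies near an end of the walk. Thus

$$B_2\le\frac N{100m^2}+C.\tag{5}$$

Next we count the possible sets of bonds touching an $e$-combed cell. By (F6), each of its sites uses exactly one of its two edges in each of its zigzags, and no other edge. Along a maximal run of a zigzag inside the cell, used and unused edges therefore alternate, and one binary choice determines them all. Every run starts at one of the fewer than $4m$ boundary sites of the cell, so there are at most $8m$ runs. Since $E$ contains at most three directions up to sign, a combed cell has at most $3\cdot2^{8m}$ configurations. Any other cell has at most $2^{6m^2}$.

The visited cells form a set that contains the cell of the origin and is connected through sides and corners. Traversing a spanning tree shows that there are at most $64^{B_1+B_2}$ such sets. We then mark the combed cells and specify the bonds, which determine the walk. For given $B_1$ and $B_2$, the number of walks is thus at most

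$$128^{B_1+B_2}\,(3\cdot2^{8m})^{B_1}\,2^{6m^2B_2}.$$

By Eq. (5), the logarithm of this number is at most $N\,(0.06\ln2+C_0/m)+C$, where $C_0$ is an absolute constant. Choose $m$ so large that the bracket is below $0.09$, and then choose $J$ as above. There are at most $CN^2$ pairs $(B_1,B_2)$, and summing over them proves the lemma. ∎

*Proof of the Theorem and the Corollary on the square lattice.* By Lemmas 4 and 6, the probability of having fewer than $N/(200m^2)$ open centres is at most

$$C\,\bigl(e^{1/10}\sqrt3/2\bigr)^N\le C\,(0.96)^N.$$

Lemma 3, with $\nu=N/(200m^2)$, now gives Eq. (3) with $\alpha=1$. This proves the Theorem. For the Corollary, apply the Cauchy–Schwarz inequality of Eq. (4) to $G$, with $\mathcal D$ the complement of $A_N$. ∎

### KGW on a triangular lattice

Represent the lattice as $\mathbb Z^2$ with edge vectors $E=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. Then

$$\|y\|=|y|=\max(|y_1|,|y_2|,|y_1-y_2|),$$

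and $E$ is again the set of vertices of the unit ball. Cells remain $m\times m$ squares in these coordinates. We take the routes

$$\pi_+:\ (-1,0),(0,1),(1,1),(0,0),(1,0),\qquad\pi_-:\ (-1,0),(0,0),(0,1),(1,1),(1,0),$$

prolonged along the first axis as before. The lattice reflection $(y_1,y_2)\mapsto(y_2-y_1,y_2)$ turns each into the reverse of the other. From left to right, $\pi_+$ makes one double and one single contact, and $\pi_-$ makes three single contacts. Lemma 1 therefore holds with the same formula for $\theta$, which now equals $16/15$.

It remains to check the six geometric facts.

**(F1)** Only the six corners of the hexagon $\Sigma_t$ have a single inward neighbour. For $t\ge2$ these neighbours are distinct.

**(F2)** Write $y\in\Sigma_{s+1}$ as $\lambda e+\lambda'e'$, with $e,e'$ consecutive in $E$ and $\lambda,\lambda'\ge0$. Send mass $\lambda/(s+1)$ to $y-e$ and mass $\lambda'/(s+1)$ to $y-e'$. No site receives more than $(s+3)/(s+1)<2$.

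**(F3)** The layer is a cycle.

**(F4)** If the largest site $v$ is an end, proceed as before. Otherwise $v$ is bonded to $v-(1,0)$ or to $v-(0,1)$. In the first case insert $v+(0,1)$ into that bond, and in the second insert $v+(1,0)$. The inserted site was vacant and is the largest site of the new walk.

**(F5)** The boundary of $D_t$ is a hexagonal lattice cycle, and chains are lattice paths. A shortest path uses two consecutive directions of $E$. The forms $y_1$, $y_2$ and $y_1-y_2$ are monotone along it, so it stays in any $D_t$ containing its ends. The last assertion is proved as before.

**(F6)** The edges between two consecutive parallel lattice lines form a zigzag.

In Lemma 4, the directed walks have steps $(1,0)$, $(0,1)$ and $(1,1)$, so their number is again $(z/2)^N$. The resulting base, $\sqrt5/3$, is smaller than $\sqrt3/2$. The proofs of Lemmas 2–6 now apply unchanged, and the Theorem and the Corollary follow. ∎

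### Summary

On the square and triangular lattices, the total variation distance between the KGW and every static ensemble of range $r$ is at least $1-Ce^{-cN}$. No temperature, mixture of temperatures or monomer potential restores equivalence, not even a potential chosen to reproduce the exact law of the occupied set. The order $N$ in the exponent is optimal. For fixed $\beta$, the ratio of the KGW and ISAW laws lies between $e^{-CN}$ and $e^{CN}$, so no test has total error below $e^{-CN}$.

The bound on $K_N^*(A_N)$ shows that the direction of growth can be recovered from the finished chain, with exponentially small error. Forgetting this direction does not restore equivalence with the ISAW either: the union of $A_N$ and its reversal still separates the two laws.

For $d\ge3$ we have proved the separation only with the exponent $N^{1-1/d}$, although the variance bound is exponential in every dimension. Whether $\alpha=1$ also holds there remains open. Our constants are not optimized, and the results say nothing about whether the KGW and the Self Avoiding Walk share their critical exponents.

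### References

1. M. N. Rosenbluth and A. W. Rosenbluth, *J. Chem. Phys.* **23**, 356 (1955).
2. I. Majid, N. Jan, A. Coniglio and H. E. Stanley, *Phys. Rev. Lett.* **52**, 1257 (1984).
3. P. H. Poole, A. Coniglio, N. Jan and H. E. Stanley, *Phys. Rev.* B **39**, 495 (1989).
4. A. L. Owczarek and T. Prellberg, *Physica* A **260**, 20 (1998).
5. M. Ponmurugan, S. L. Narasimhan and K. P. N. Murthy, arXiv:cond-mat/0602370 (2006).
6. M. Ponmurugan, V. Sridhar, S. L. Narasimhan and K. P. N. Murthy, arXiv:1004.1901 (2010).
7. W. Hooper and A. R. Klotz, arXiv:2006.12680 (2020); J. Pantone, A. R. Klotz and E. Sullivan, arXiv:2407.18205 (2024).
8. M. Bousquet-Mélou, *On the importance sampling of self-avoiding walks*, arXiv:1106.1876 (2011).
9. H. Kesten, *J. Math. Phys.* **4**, 960 (1963); N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, 1993), Theorem 7.2.3.
10. H. Duminil-Copin, A. Glazman, A. Hammond and I. Manolescu, *Ann. Probab.* **44**, 955 (2016).
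11. N. Madras, *Ann. Comb.* **3**, 357 (1999).
12. E. W. James and C. E. Soteros, *J. Phys.* A **40**, 8621 (2007).
13. N. Robertson and P. D. Seymour, *J. Combin. Theory* B **41**, 115 (1986).
14. L. H. Loomis and H. Whitney, *Bull. Amer. Math. Soc.* **55**, 961 (1949). For a finite set $T\subset\mathbb Z^d$, the product of the sizes of its $d$ coordinate-hyperplane projections is at least $|T|^{d-1}$.
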